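\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\parskip\medskipamount

\newtheorem{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Res}{\mathsf{Res}}
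\newcommand{\proj}{\mathsf{proj}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\Norm}{\mathsf{N}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Domestic automorphisms of buildings of type $\sE_8$:\\ a short proof via triality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parkinson and Van Maldeghem classified the automorphisms of the building $\sE_8(\K)$, $|\K|>2$, that send no chamber to an opposite chamber. We give a short proof of their classification. Up to conjugacy, these automorphisms are exactly the elements of $\Spin_8(\K)$ whose fixed space has dimension at least $4$ in each of the three $8$-dimensional modules. The normal forms and the fixed structures both follow from this description. The proof works in every characteristic, needs no computer calculation, and uses no classification of domestic automorphisms in smaller rank.
\end{abstract}

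\tableofcontents

\section{Introduction}

An automorphism of a spherical building is \emph{domestic} when no chamber is opposite its image. Abramenko and Brown \cite[Proposition~4.2]{AB09} showed that a nontrivial automorphism of a thick spherical building always sends some nonempty simplex to an opposite. Domestic automorphisms do this for certain types of simplices only, and they are rare enough to be listed. For the exceptional buildings without Fano plane residues the lists were found in a series of papers: type $\sE_6$ and split type $\sF_4$ in \cite{I}, all of type $\sF_4$ in \cite{III}, type $\sE_7$ in \cite{IV}, and finally type $\sE_8$, by Parkinson and Van Maldeghem, in \cite{V}.

Here we reprove the $\sE_8$ classification. The proof in \cite{V} has two separate parts. Automorphisms with a fixed chamber are handled by a computer calculation together with results of \cite{I,IV}. Those without one are handled using the classifications for type $\sE_7$ and for polar spaces, and a study of embedded dual polar spaces and Veronese varieties. We replace all of this by one reduction to $\Spin_8$.

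Throughout, $\K$ is a field with $|\K|>2$ and $\Omega$ is the building $\sE_8(\K)$, with Bourbaki labelling. Let $J(\theta)$ be the set of types of the vertices that an automorphism $\theta$ sends to opposite vertices. Encircling these nodes gives the \emph{opposition diagram} of $\theta$. As in \cite{V}, the starting point is \cite[Theorems~1 and~3]{PVM19}: some simplex of type $J(\theta)$ is sent to an opposite, and $J(\theta)$ is one of
\begin{equation}\label{diagrams}
\varnothing,\qquad \{8\},\qquad \{1,8\},\qquad \{1,6,7,8\},\qquad \{1,\dots,8\}.
\end{equation}
The diagram with $j$ encircled nodes is called $\sE_{8;j}$. Thus $\theta$ is domestic if and only if $J(\theta)$ misses $\{2,3,4,5\}$, and a domestic $\theta$ has diagram $\sE_{8;4}$ if and only if $6\in J(\theta)$.

Following \cite{V}, a \emph{quaternion division algebra} over $\K$ means a $4$-dimensional associative quadratic division algebra. In characteristic $2$ this includes the purely inseparable quartic extensions of exponent one. Let $\Delta=\sE_{8,8}(\K)$ be the long root geometry of $\Omega$ (see Section~\ref{sec:geom}). An automorphism has \emph{Class~I} if its set of fixed points in $\Delta$ is a fully and isometrically embedded subspace isomorphic to $\sF_{4,1}(\K,\HH)$, for a quaternion division algebra $\HH$. It has \emph{Class~II} if its set of fixed points is an equator geometry and it fixes no pole of that geometry. The first two theorems below are the main results of \cite{V}.

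\begin{theo}\label{main1}
For an automorphism $\theta$ of $\Omega$ with no fixed chamber, the following conditions are equivalent:
\begin{enumerate}
\item[$(1)$] $\theta$ is domestic;
\item[$(2)$] the opposition diagram of $\theta$ is $\sE_{8;4}$;
\item[$(3)$] $\theta$ has Class~\textup{I} or Class~\textup{II}.
\end{enumerate}
Automorphisms of Class~\textup{I} exist precisely when there is a quaternion division algebra over $\K$. Automorphisms of Class~\textup{II} exist precisely when $\K$ has a separable quadratic extension.
\end{theo}

The word ``separable'' is not in the statement in \cite{V}, but it is needed; see Remark~\ref{rem:sep}.

Write $ijkl$ for the root $i\alpha_2+j\alpha_4+k\alpha_3+l\alpha_5$ of the standard $\sD_4$ subsystem, and put $\varphi=1211$. Since all roots are conjugate, any other root could replace $\varphi$ in the next statement.

\begin{theo}\label{main2}
The automorphisms of $\Omega$ that fix a chamber and have opposition diagram $\sE_{8;4}$ are the conjugates of the following elements, where $a\neq0$ and $c\neq0,1$:
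\begin{enumerate}
\item[$(1)$] $x_{0100}(a)x_{1110}(1)x_{1101}(1)x_{0111}(1)$;
\item[$(2)$] $x_{1111}(1)x_{0100}(a)x_{1110}(1)x_{1101}(1)x_{0111}(1)$;
\item[$(3)$] $h_\varphi(c)$;
\item[$(4)$] $x_\varphi(1)h_\varphi(-1)$, if the characteristic is not $2$.
\end{enumerate}
\end{theo}

We deduce both theorems from one criterion. Let $D\cong\Spin_8$ be the standard subgroup of type $\sD_4$, and let $V_1,V_2,V_3$ be its three $8$-dimensional modules. We say that $g\in D(\K)$ has \emph{low rank} if $g-1$ has rank at most $4$ on each $V_j$.

\begin{theo}\label{main3}
An automorphism of $\Omega$ is domestic if and only if it is conjugate to an element of $D(\K)$ of low rank.
\end{theo}

The proof of Theorem~\ref{main3} has four short steps. The Steinberg module shows that the opposition diagram does not change when the field is extended. Over the algebraic closure we can differentiate the condition of domesticity, and this puts $\theta$ in a conjugate of $D$. A subgroup of type $\sD_8$ then yields the bound on the ranks. The converse is a dimension count.

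Several ingredients have precedents. Conjugation into a $\sD_4$ subgroup is achieved in \cite[Section~2]{V}, using \cite[Theorem~8.1]{IV} and a computer, and serves there to prove Theorem~\ref{main2}. Over algebraically closed fields, the largest Bruhat cell met by a conjugacy class is studied in \cite{CCC,Car,CLT,Cos}. For spherical classes, \cite{Car,Cos} contain centraliser statements close to our Proposition~\ref{intoD}, and the lower bound in Lemma~\ref{count} is a linear version of the dimension estimate of \cite{CCC}. Multiplying a section into the Steinberg module is a familiar device in modular representation theory. The form in Lemma~\ref{rank} is Wall's \cite{Wall}. The subalgebras of octonion algebras are classified in \cite{KS}, and we prove the small part that we need. Section~\ref{sec:two} uses the three quadratic forms of a $2\times2\times2$ array, as in \cite{Bha}. The description of fixed simplices in Sections~\ref{sec:geom} and~\ref{sec:I} is modelled on descent in buildings \cite{MPW}.

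\textbf{Structure of the paper.} Section~\ref{sec:alg} sets up notation and sorts the elements of low rank into three kinds. Theorems~\ref{main3} and~\ref{main2} are proved in Sections~\ref{sec:three} and~\ref{sec:two}. After the geometric preparation of Section~\ref{sec:geom}, we identify Classes~I and~II in Sections~\ref{sec:I} and~\ref{sec:II}, and prove Theorem~\ref{main1} in Section~\ref{sec:one}.

\section{Algebraic preliminaries}\label{sec:alg}

\subsection{The group and its building}

Let $G$ be the split algebraic group of type $\sE_8$ over $\K$, with split maximal torus $T$, Borel subgroup $B$ and Weyl group $W$. Let $k$ be an algebraic closure of $\K$. We have $\Aut(\Omega)=G(\K)\rtimes\Aut(\K)$ \cite[5.8--5.10]{Tits}, and all conjugations in $\Omega$ will be by elements of $G(\K)$. The root system $\Phi\subset\mathbb{R}^8$ has simple roots
\[
\alpha_1=\tfrac12(\ep_1+\ep_8-\ep_2-\dots-\ep_7),\quad \alpha_2=\ep_1+\ep_2,\quad \alpha_i=\ep_{i-1}-\ep_{i-2}\ \ (3\le i\le 8).
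\]
The lattice $\ZZ\Phi$ is unimodular, and we identify roots with coroots. The longest element of $W$ is $w_0=-1$. For a subsystem $\Psi$ let $G_\Psi$ be the group generated by its root subgroups, and let $\Psi^\perp$ be the set of roots orthogonal to $\Psi$.

The Lie algebra $\fg=\fh\oplus\bigoplus\K e_\alpha$ carries a nondegenerate invariant bilinear form in every characteristic, namely the normalised Killing form. For this form $e_\alpha$ is orthogonal to $\fh$ and to all $e_\beta$ with $\beta\ne-\alpha$.

The standard apartment $\Sigma$ consists of the cones cut out by the root hyperplanes. A simplex $\sigma$ has a parabolic stabiliser $P_\sigma$, whose unipotent radical $U_\sigma$ acts trivially on the residue $\Res(\sigma)$. For $\sigma\in\Sigma$, this residue is the building of the Levi factor $M_\sigma\supseteq T$. If an element of $M_\sigma(\K)$ fixes a chamber of $\Omega$, then it also fixes the projection of that chamber to $\Res(\sigma)$.

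\begin{lemma}\label{cent}
Let $\Psi\subset\Phi$ be a subsystem of type $\sD_4$ or $\sE_7$, and let $\theta\in G(\K)$ stabilise $\K e_\alpha$ for all $\alpha\in\Psi$. Then $\theta\in G_{\Psi^\perp}(\K)T(\K)$. If $\theta$ fixes each of these vectors $e_\alpha$, then $\theta\in G_{\Psi^\perp}(\K)$.
\end{lemma}

\begin{proof}
The stabilisers of $\K e_\alpha$ and $\K e_{-\alpha}$ are opposite parabolic subgroups, which meet in the centraliser of the coroot $\alpha$. So $\theta$ lies in the Levi subgroup $G_{\Psi^\perp}T$. Write $\theta=dt$ accordingly. Since $d$ fixes $e_\alpha$ for $\alpha\in\Psi$, the second hypothesis says that $\alpha(t)=1$ for all $\alpha\in\Psi$. Both $\Psi$ and $\Psi^\perp$ are parabolic subsystems, so $\ZZ\Psi$ and $\ZZ\Psi^\perp$ are primitive sublattices of $\ZZ\Phi$, and their ranks add up to $8$. Hence $t\in\ZZ\Psi^\perp\otimes\K^\times\subseteq G_{\Psi^\perp}(\K)$.
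\end{proof}

\subsection{The subgroup $D$}\label{sec:D}

Let $\Phi_4$ and $\Psi_4=\Phi_4^\perp$ be the sets of roots in $\<\ep_1,\dots,\ep_4\>$ and in $E_0=\<\ep_5,\dots,\ep_8\>$, respectively. Both have type $\sD_4$. Any subsystem of this type is parabolic, so all of them are conjugate under $W$. The simple roots of $\Phi_4$ are indexed by $I=\{2,3,4,5\}$, and $D=G_{\Phi_4}$. Put $L=DT$, with Lie algebra $\fl$ of dimension $32$.

The nonzero projections of roots to $E_0$ form a root system of type $\sF_4$, whose long roots are the elements of $\Psi_4$. Let $\fg_\gamma$ be the sum of the root spaces whose roots project to $\gamma$. For long $\gamma$ this is a trivial $D$-module of dimension $1$. For short $\gamma$ it is one of the $V_j$, and each $V_j$ occurs eight times. Thus, as a $D$-module,
\begin{equation}\label{decomp}
\fg=\fl\oplus\K^{24}\oplus(V_1\oplus V_2\oplus V_3)^{8}.
\end{equation}
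Write $w_X$ for the longest element of the parabolic subgroup of $W$ of type $X$. The four elements $w_Iw_{I\cup\{i\}}$, $i\notin I$, act on $E_0$ as the simple reflections of the $\sF_4$ system. Those with $i=1,6$ induce two different transpositions of the outer nodes of $I$. So the normaliser of $D$ in $G(\K)$ permutes the $V_j$ transitively.

Each $V_j$ has an invariant hyperbolic quadratic form $Q$, with polar form $(\cdot,\cdot)$. For $g\in D(\K)$ let $F_j$ be the fixed space of $g$ in $V_j$, and let $r_j=8-\dim F_j$. Since $g$ is an isometry,
\begin{equation}\label{wall}
(g-1)V_j=F_j^\perp\qquad\text{and}\qquad (x,(g-1)x)=-Q((g-1)x).
\end{equation}

Two subgroups of $D$ will be used. The first is $S=G_{\{\pm\varphi\}}\cong\SL_2$. Under $S$, each $V_j$ is the orthogonal sum of a trivial $4$-dimensional module and a nondegenerate subspace made of two natural modules. The second is the $9$-dimensional unipotent radical $R$ of the standard maximal parabolic subgroup of $D$ belonging to the central node. This parabolic subgroup stabilises a totally singular $2$-space $N_j\subset V_j$. The group $R$ maps isomorphically onto the group of isometries of $V_j$ that are trivial on $N_j$ and on $N_j^\perp/N_j$. The elements of $S(\K)$ and of $R(\K)$ have low rank.

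\subsection{Elements of low rank}

We recall some standard facts on triality and on the split octonion algebra $\OO$; see \cite[Chapters~1--3]{SV}. There is a $D$-equivariant bilinear product $V_2\times V_3\to V_1$ with $Q(xy)=Q(x)Q(y)$. When the three spaces are identified with $\OO$, the group $D$ becomes the group of related triples, and $\Aut(\OO)$ becomes the subgroup of type $\sG_2$ fixed by triality. Its long root subgroups are root subgroups of $D$, and its long simple root corresponds to the central node. We need two pointwise stabilisers in $\Aut(\OO)$.
\begin{itemize}
\item The pointwise stabiliser of a subalgebra isomorphic to $\mathsf{M}_2(\K)$ is a long root $\SL_2$. So it is conjugate in $D(\K)$ to $S$.
\item A \emph{null plane} is a $2$-space $N\subset\OO$ with $NN=0$. Its stabiliser is a parabolic subgroup with Levi factor $\GL(N)$, whose roots are short. Its pointwise stabiliser is therefore the unipotent radical, whose roots all involve the long simple root. So it lies in a $D(\K)$-conjugate of $R$.
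\end{itemize}

\begin{prop}\label{kinds}
An element $g\in D(\K)$ of low rank is of at least one of the following kinds.
\begin{enumerate}
\item[$(a)$] $g$ is conjugate in $D(\K)$ to an element of $R(\K)$.
\item[$(b)$] $g$ is conjugate in $D(\K)$ to an element of $S(\K)$.
\item[$(c)$] There is a quaternion division algebra $\HH$ such that each $(F_j,Q)$ is similar to the norm form $\Norm_\HH$.
\end{enumerate}
In case $(c)$ each $F_j^\perp$ is anisotropic, and $g$ fixes no vertex of the building of~$D$.
\end{prop}

\begin{proof}
Suppose first that some $F_j$, say $F_1$, is totally singular. Then $F_1=F_1^\perp$ has dimension $4$, and by \eqref{wall} the form $(x,(g-1)y)$ is an alternating form on $V_1/F_1$. Choose a $6$-space $X\supset F_1$ on which this form vanishes, and put $N=X^\perp\subset F_1$. Then $g$ is trivial on $N$, and $(g-1)N^\perp\subseteq N$. So $g=zu$, with $u$ in a conjugate of $R(\K)$ and $z$ in the kernel of the action on $V_1$. The central element $z$ acts faithfully on $V_2$ by a scalar. As $u$ is unipotent and $F_2\neq0$, we get $z=1$, and $g$ is of kind $(a)$.

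Otherwise, choose nonsingular vectors $v_2\in F_2$ and $v_3\in F_3$, and rescale the three forms so that $Q(v_2)=Q(v_3)=1$. Identify $V_2$ and $V_3$ with $V_1$ by $x\mapsto xv_3$ and $y\mapsto v_2y$ (Kaplansky's trick). This turns $V_1$ into a split octonion algebra $\OO$ with identity $v_2v_3$. The identifications commute with $g$. So $g\in\Aut(\OO)$, and all three $F_j$ become one subalgebra $F$, of dimension at least $4$. There are three cases.

\emph{$F$ contains a singular element of nonzero trace.} Then $F$ contains an idempotent $e\ne0,1$, and has a Peirce decomposition $F=\K e\oplus\K(1-e)\oplus F_{12}\oplus F_{21}$ with $\dim F_{12}+\dim F_{21}\ge2$. In Zorn's vector matrix model, elements $x\in F_{12}$ and $y\in F_{21}$ satisfy $x^2=y^2=0$, $xy=te$ and $yx=t(1-e)$ for some $t\in\K$. If both can be chosen nonzero, then they generate $\mathsf{M}_2(\K)$ if $t\neq0$, and span a null plane if $t=0$. If instead, say, $F_{21}=0$, then $F_{12}F_{12}\subseteq F_{21}=0$, and $F_{12}$ contains a null plane. Hence $g$ is of kind $(a)$ or $(b)$.

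\emph{$F$ is isotropic, and all its singular elements have trace zero.} Take a singular $x\in F\setminus\{0\}$. Then $x^2=0$, so left multiplication by $x$ on $F$ has square zero, and its kernel has dimension at least $2$. Take $y\in F\setminus\K x$ with $xy=0$. Then $y$ is singular, so $\bar y=-y$ and $y^2=0$. Also $yx=\overline{xy}=0$. So $\<x,y\>$ is a null plane, and $g$ is of kind $(a)$.

\emph{$F$ is anisotropic.} Then $\dim F=4$, because $\OO$ has Witt index $4$. Take $x\in F\setminus\K$ and $y\in F\setminus\K[x]$. By Artin's theorem they generate an associative subalgebra. It has dimension at least $2$ over the quadratic field $\K[x]$, so it equals $F$. Thus $F$ is a quaternion division algebra, and $g$ is of kind~$(c)$.

For the last assertion, suppose $y\in F_j^\perp$ is singular and nonzero. Then $F_j$ embeds isometrically in the hyperbolic $6$-space $y^\perp/\K y$, where it must meet a totally singular $3$-space. This is impossible. Finally, if $g$ stabilises a totally singular subspace $Y\subset V_1$, then $g-1$ is injective on $Y$. So $Y=(g-1)Y\subseteq F_1^\perp$, and $Y=0$.
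\end{proof}

\section{Proof of Theorem~\ref{main3}}\label{sec:three}

\subsection{Extending the field}

\begin{lemma}\label{extend}
For $\theta\in G(\K)$, the set $J(\theta)$ is the same in $\sE_8(\K)$ and in $\sE_8(k)$.
\end{lemma}

\begin{proof}
Fix a type $i$, with fundamental weight $\omega_i$ and standard maximal parabolic subgroup $P_i$. Let $v$ be a highest weight vector of the simple module of highest weight $\omega_i$. Let $f(x)$ be the coefficient of the lowest weight vector in $x^{-1}\theta xv$. Then $f(x)\ne0$ if and only if $x^{-1}\theta x\in P_iw_0P_i$, that is, if and only if $\theta$ sends the vertex $xP_i$ to an opposite. So we must show that $f=0$ whenever $f$ vanishes on $G(\K)$. For infinite $\K$ this is Zariski density.

Let $|\K|=q\geq3$. For a dominant weight $\mu$, put
\[
A(\mu)=\{h\in k[G]\mid h(xb)=\mu(b)h(x)\text{ for all }b\in B\}.
\]
This is a nonzero $G$-module, dual to the Weyl module of highest weight $\mu$. Since the lowest weight above is $-\omega_i$, we have $f\in A(2\omega_i)$. Let $\rho$ be the sum of the fundamental weights. Then $A((q-1)\rho)$ is the Steinberg module, which is irreducible for $G(\K)$ (see \cite{St} and \cite[II.3.18]{Jan}). Its members that vanish on $G(\K)$ form a proper $G(\K)$-submodule, so they are all zero.

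As $q\ge3$, the weight $\mu=(q-1)\rho-2\omega_i$ is dominant. Choose $0\neq h\in A(\mu)$. If $f$ vanishes on $G(\K)$, then so does $fh\in A((q-1)\rho)$. Hence $fh=0$, and $f=0$ because $G$ is irreducible.
\end{proof}

\subsection{Conjugating into $D$}

Suppose an automorphism $\theta$ sends $\sigma$ to an opposite simplex. Then $\theta_\sigma=\proj_\sigma\circ\theta$ is an automorphism of $\Res(\sigma)$. A simplex $\tau\supseteq\sigma$ is opposite $\theta\tau$ in the building if and only if it is opposite $\theta_\sigma\tau$ in $\Res(\sigma)$ \cite[3.28, 3.29]{Tits}. The theorem of Abramenko and Brown quoted in the introduction therefore gives:
\begin{equation}\label{trivial}
\text{if $\sigma$ has type $J(\theta)$ and is opposite $\theta\sigma$, then $\theta_\sigma=1$.}
\end{equation}

\begin{prop}\label{intoD}
Every domestic automorphism $\theta$ of $\Omega$ is conjugate to an element of $D(\K)$.
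\end{prop}

\begin{proof}
Choose a simplex $\sigma$ of type $J(\theta)$ that is opposite $\theta\sigma$. After conjugating, $\sigma$ is a face of the standard chamber and $\theta\sigma=-\sigma\in\Sigma$. Put $M=M_\sigma$, $U=U_\sigma$ and $U^-=U_{-\sigma}$. By \eqref{diagrams}, $M$ contains $D$. The map $\theta_\sigma$ is an algebraic automorphism of the building of $M$ composed with the field automorphism of $\theta$. It is the identity on a panel, which is a projective line over $\K$. So the field automorphism is trivial, and $\theta\in G(\K)$.

Now work over $k$. The set of $x\in G$ with $x\theta x^{-1}\theta^{-1}\in UMU^-$ is an open neighbourhood of $1$. For such an $x$ write
\[
y=x\theta x^{-1}=umu^-\theta,\qquad u\in U,\quad m\in M,\quad u^-\in U^-.
\]
Then $y\sigma=u(-\sigma)$ is opposite $\sigma$. Since $u$ and $u^-$ act trivially on $\Res(\sigma)$ and $\Res(-\sigma)$ respectively, $y_\sigma=m\circ\theta_\sigma$. By Lemma~\ref{extend}, $\sigma$ has type $J(y)=J(\theta)$ over $k$ as well. So \eqref{trivial} gives $y_\sigma=\theta_\sigma=1$. Thus $m$ acts trivially on the building of $M$, and in particular $m\in T$.

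We have shown that $x\mapsto x\theta x^{-1}\theta^{-1}$ maps a neighbourhood of $1$ into the smooth subvariety $UTU^-$. Taking the differential at $1$, we get
\[
(1-\theta)\fg\subseteq\fu\oplus\fh\oplus\fu^-,
\]
where $\fu$ and $\fu^-$ are the Lie algebras of $U$ and $U^-$. The right side is orthogonal to $e_\alpha$ for every $\alpha\in\Phi_4$. The orthogonal complement of the left side is the fixed space of $\theta$. So $\theta$ fixes these vectors $e_\alpha$. By Lemma~\ref{cent}, $\theta$ lies in $G_{\Psi_4}(\K)$, which is conjugate to $D(\K)$.
\end{proof}

\subsection{The rank condition}

\begin{lemma}\label{rank}
Let $g\in D(\K)$ and $j\in\{1,2,3\}$.
\begin{enumerate}
\item[$(i)$] If $r_j\geq5$, then $g$ is not domestic.
\item[$(ii)$] If $r_j=4$ and $(g-1)V_j$ is not totally singular, then $6\in J(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $j=1$ and that $V_1$ has weights $\pm\ep_1,\dots,\pm\ep_4$. Put $r=r_1$. The $\sD_8$ subsystem $\{\pm\ep_a\pm\ep_b\}$ gives a homomorphism $\Spin(V_1\perp V')\to G$ that maps $\Spin(V_1)$ isomorphically onto $D$. Here $V'$ is a hyperbolic $8$-space with weights $\pm\ep_5,\dots,\pm\ep_8$, on which $g$ acts trivially.

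In both cases there is $v\in V_1$ with $Q((g-1)v)\neq0$. Choose a complement $X$ of $F_1$ in $V_1$ containing $v$, and a linear bijection $\iota\colon V_1\to V'$ with $Q(\iota x)=-Q(x)$. Then $Y=\{x+\iota x\mid x\in X\}$ is a totally singular $r$-space. If $r=8$, we compose $\iota$ with a reflection if necessary, so that $Y$ is in the same family as the subspace with weights $\ep_1,\dots,\ep_8$. For $x,y\in X$ we have
\[
(x+\iota x,\,g(y+\iota y))=(x,(g-1)y).
\]
By \eqref{wall}, this form is nondegenerate on $X$ and is nonzero at $(v,v)$. So $g$ sends the flag $\<v+\iota v\>\subset Y$ to an opposite flag of the polar space.

Conjugating in the spin group, we may assume that this flag has weights $\{\ep_8\}\subset\{\ep_8,\dots,\ep_{9-r}\}$ and that its image has the negative weights. The stabiliser of the flag maps into the parabolic subgroup $P_\lambda$ of $G$ defined by
\[
\lambda=7\ep_8+\ep_7+\dots+\ep_{9-r},
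\]
which is dominant for $\sE_8$. Since $w_0=-1$ lies in $W(\sD_8)$, the conjugated element lies in $w_0P_\lambda$. Hence $i\in J(g)$ whenever $\<\lambda,\alpha_i\>\neq0$. If $r\ge5$, then $\<\lambda,\ep_4\>=1$, so this happens for some $i\in\{2,3,4,5\}$. If $r=4$, then $\<\lambda,\alpha_6\>=1$.
\end{proof}

\begin{lemma}\label{count}
Every $g\in D(\K)$ of low rank is domestic. If $g\in R(\K)$ and $r_j\le3$ for some $j$, then the opposition diagram of $g$ is not $\sE_{8;4}$.
\end{lemma}

\begin{proof}
Let $\rk(g)$ be the rank of $g-1$ on $\fg$. If $g\sigma$ is opposite $\sigma$, then the Lie algebra of $U_\sigma$ meets its image under $g$ trivially. It then contains no nonzero fixed vector, so $\rk(g)\ge\dim U_\sigma$. This dimension is $120$ for a chamber and $108$ for a simplex of type $\{1,6,7,8\}$.

To bound $\rk(g)$ from above we may work over $k$. There kind $(c)$ of Proposition~\ref{kinds} does not occur, so we may assume $g\in S$ or $g\in R$. An element of $S$ fixes a hyperplane of $\fh$ and the $126$ vectors $e_\alpha$ with $\alpha\perp\varphi$. So it has $\rk(g)\le115$.

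Let $g\in R$. The Lie algebra of the parabolic subgroup of $L$ with radical $R$ has codimension $9$ in $\fl$, and $g-1$ maps it into the Lie algebra of $R$. So $g-1$ has rank at most $18$ on $\fl$, and \eqref{decomp} gives
\[
\rk(g)\le18+8(r_1+r_2+r_3).
\]
This is at most $114$, and it is at most $106$ if some $r_j\le3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
A domestic automorphism is conjugate into $D(\K)$ by Proposition~\ref{intoD}, and it then has low rank by Lemma~\ref{rank}$(i)$. The converse is Lemma~\ref{count}.
\end{proof}

Lemmas~\ref{rank}$(ii)$ and~\ref{count} also give the following.
\begin{equation}\label{E84}
\parbox{0.85\textwidth}{If $g$ has low rank and some $(g-1)V_j$ is $4$-dimensional and not totally singular, then $g$ has diagram $\sE_{8;4}$.}
\end{equation}
This applies to elements of kind $(c)$, and to the elements of $S(\K)$ that are not unipotent.

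\section{Proof of Theorem~\ref{main2}}\label{sec:two}

By Theorem~\ref{main3} we need only consider elements $g$ of low rank. Those of kind $(c)$ fix no vertex in the building of $L$, and hence no chamber of $\Omega$. The same argument, with the Levi subgroup $ST$, excludes the elements of $S(\K)=\SL_2(\K)$ that have no eigenvalue in $\K$. The unipotent elements of $S(\K)$ are of kind $(a)$.

The group $S(\K)T(\K)$ induces all conjugations by $\GL_2(\K)$ on $S$. So the remaining elements of $S(\K)$ are the conjugates of the elements $(3)$ and $(4)$ of the theorem. These fix a chamber, and have diagram $\sE_{8;4}$ by \eqref{E84}. It remains to decide which $g\in R(\K)$ have this diagram.

The roots of $R$ are $\varphi$ and the eight roots $i1kl$ with $i,k,l\in\{0,1\}$. Put $A_j=V_j/N_j^\perp$. The quotient $R/U_\varphi$ by the central root subgroup is the space of trilinear forms on $A_1\times A_2\times A_3$. With suitable numbering and standard bases $(x_j,y_j)$ of the $A_j$, the coordinates at the eight roots are, up to sign, the values of the form on triples of basis vectors. Here a digit $0$ selects $x_j$ and a digit $1$ selects $y_j$. Since $T(\K)$ induces every character of $\ZZ\Phi_4$, all changes of basis in the $A_j$ are induced by the normaliser of $R$ in $L(\K)$.

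Let $f$ be the trilinear form of $g$. The space $N_1^\perp/N_1$ is the space of bilinear forms on $A_2\times A_3$, with $Q$ proportional to the determinant. The map $f_1\colon A_1\to N_1^\perp/N_1$ induced by $g-1$ is $x\mapsto f(x,\cdot,\cdot)$, and the induced map $N_1^\perp/N_1\to N_1$ is its adjoint up to sign. Put $q_1(x)=\det f_1(x)$, and define $f_j$ and $q_j$ similarly for $j=2,3$. Then $r_j\leq2+\mathrm{rank}\,f_j$, with equality if $f_j$ is injective. Moreover, $(g-1)V_j$ is totally singular if and only if $q_j=0$.

Suppose that one of the $q_j$, say $q_1$, is zero. A linear space of singular $2\times2$ matrices has a common left kernel vector or a common right kernel vector. So $f_2$ or $f_3$ is not injective, and some $r_j\le3$. By Lemma~\ref{count} the diagram is not $\sE_{8;4}$.

Suppose that all the $q_j$ are nonzero. Then $f_1$ is injective, since otherwise $f$ is a linear form on $A_1$ times a bilinear form, which gives $q_2=0$. So the diagram is $\sE_{8;4}$ by \eqref{E84}. This covers the elements $(1)$ and $(2)$ of the theorem, for which $q_j(x_j)=\pm a$.

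Finally we bring such a $g$ to normal form. Each $q_j$ vanishes on at most two points of the projective line of $A_j$, which has at least four points. So the vectors on which $q_j$ is nonzero span $A_j$. We can therefore choose new vectors $x_j\in A_j$ with $q_j(x_j)\ne0$ and $f(x_1,x_2,x_3)\neq0$. Extend them to bases $(x_j,y_j)$ with
\[
f(y_1,x_2,x_3)=f(x_1,y_2,x_3)=f(x_1,x_2,y_3)=0.
\]
Then $0\ne q_1(x_1)=f(x_1,x_2,x_3)f(x_1,y_2,y_3)$, and likewise for $q_2$ and $q_3$. After this change of basis, the coordinates of $g$ are zero at $1100$, $0110$, $0101$, and nonzero at $0100$, $1110$, $1101$, $0111$.

The roots $1110$, $1101$, $0111$, $1111$ form a basis of $\ZZ\Phi_4$. So conjugation by $T(\K)$ makes the first three of these coordinates equal to $1$, and the last equal to $0$ or $1$. As the coordinate at $0100$ is nonzero, conjugation by $x_{1111}(t)$ changes the coordinate at $\varphi$ arbitrarily, and it changes no other. Hence $g$ is conjugate to $(1)$ or $(2)$. \qed

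\begin{rem}
The roots that are trivial on $h_\varphi(c)$ form a system of type $\sE_7$ if $c\neq-1$, and of type $\sE_7\times\sA_1$ if $c=-1$. These are the types of the thick frames of the fixed structures recorded in \cite[Theorem~2]{V}.
\end{rem}

\section{Geometric preliminaries}\label{sec:geom}

\subsection{The long root geometry}

The points of $\Delta$ are the vertices of type $8$. We view them in the projective space of $\fg$, as the $G(\K)$-conjugates of the points $[\alpha]=\K e_\alpha$. Every pair of points $(x,y)$ is conjugate to a pair $([\alpha],[\beta])$, and we put $\<x,y\>=\<\alpha,\beta\>$. The points are \emph{equal}, \emph{collinear}, \emph{symplectic}, \emph{special} or \emph{opposite} according as this number is $2$, $1$, $0$, $-1$ or $-2$. The same dictionary holds in a metasymplectic space $\sF_{4,1}(\K,\HH)$, using the long roots of $\sF_4$. An embedding is \emph{isometric} if it preserves these relations, and \emph{full} if it maps lines onto lines.

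The lines and planes of $\Delta$ are the vertices of types $7$ and $6$, and they are projective lines and planes in $\fg$. A \emph{symp} is the convex subspace closure of a symplectic pair, and corresponds to a vertex of type $1$. The symp through $[\alpha]$ and $[\beta]$, where $\alpha\perp\beta$, is a hyperbolic quadric in the $14$-space spanned by the $e_\delta$ with $\<\delta,\alpha+\beta\>=2$. If $\alpha,\beta\in\Psi_4$, then $\gamma=\frac12(\alpha+\beta)$ is a short root of the $\sF_4$ system, and every short root arises in this way. As a quadratic $D$-module, the $14$-space is then
\begin{equation}\label{symp}
V_j\perp Y_6,
\end{equation}
where $V_j\cong\fg_\gamma$, and $Y_6$ is a hyperbolic $6$-space on which $D$ acts trivially.

For opposite points $x,y$, the \emph{equator geometry} $E(x,y)$ consists of the points symplectic to both. Any two opposite points that define it in this way are \emph{poles} of it. Let $\lambda_{x,y}$ be the conjugate of the coroot $\varphi$ by an element that takes $([\varphi],[-\varphi])$ to $(x,y)$. Its centraliser is the stabiliser of the pair $(x,y)$, and its weight space of weight $2$ is $x$.

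\begin{lemma}\label{weights}
If $x,y$ are opposite and $\<z,x\>=n=-\<z,y\>$, then $z$ lies in the weight space of $\lambda_{x,y}$ of weight $n$. Moreover, $E([\varphi],[-\varphi])$ is the orbit under $G_{\varphi^\perp}(\K)$ of any point $[\alpha]$ with $\alpha\perp\varphi$.
\end{lemma}

\begin{proof}
We may assume $x=[\varphi]$ and $y=[-\varphi]$. We have $z=um[\alpha]$ with $u\in U_x(\K)$, $m\in M_x(\K)$ and $\<\alpha,\varphi\>=n$. So the lowest component of $z$ is $m[\alpha]$, of weight $n$. The same argument with $y$ shows that the highest component of $z$ has weight $n$. Hence $z=m[\alpha]$. For $n=0$ this gives the last assertion, since $M_x=G_{\varphi^\perp}T$ and the roots of $\varphi^\perp$ are conjugate under its Weyl group.
\end{proof}

\begin{lemma}\label{lines}
Let $\Psi\subset\Phi$ have type $\sD_4$ or $\sE_7$. An automorphism $\theta$ of $\Omega$ that fixes pointwise every line joining two collinear points $[\alpha],[\beta]$ with $\alpha,\beta\in\Psi$ lies in $G_{\Psi^\perp}(\K)$.
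\end{lemma}

\begin{proof}
Since $\theta$ fixes a projective line pointwise, its field automorphism is trivial. By Lemma~\ref{cent} there is $t\in T(\K)$ with $\theta e_\alpha=\alpha(t)e_\alpha$ for all $\alpha\in\Psi$. The hypothesis gives $(\alpha-\beta)(t)=1$ whenever $\<\alpha,\beta\>=1$, and every root of $\Psi$ is such a difference. Now apply the second part of Lemma~\ref{cent}.
\end{proof}

\subsection{Fixed simplices}\label{sec:fixed}

Let $\Theta$ be either $\Phi_4$ or $\{\pm\varphi\}$. Let $\Sigma_\Theta$ be the set of cones of $\Sigma$ that are orthogonal to $\Theta$. Every maximal simplex $\sigma$ of $\Sigma_\Theta$ has the same Levi subgroup $M=G_\Theta T$, and $M$ fixes every simplex of $\Sigma_\Theta$.

Group the roots outside $\Theta$ according to their projection $\gamma$ to the orthogonal complement of $\Theta$, and let $U_\gamma$ be the product of the corresponding root subgroups. By the commutator relations, $U_\gamma$ is a vector group, on which $G_\Theta$ acts as on the corresponding sum of root spaces. In any fixed order, multiplication is an $M$-equivariant bijection $\prod U_\gamma\to U_\sigma$, where $\gamma$ runs over the projections that are positive on $\sigma$.

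\begin{lemma}\label{fixed}
Suppose $g\in G_\Theta(\K)$ fixes no vertex of the building of $M$, and let $\sigma$ be a maximal simplex of $\Sigma_\Theta$. Then every simplex fixed by $g$ has the form $u\tau_0$, where $\tau_0\in\Sigma_\Theta$ and $u\in U_\sigma(\K)$ commutes with $g$. In particular, every point of $\Delta$ fixed by $g$ is spanned by a fixed vector.
\end{lemma}

\begin{proof}
Let $\tau$ be fixed by $g$. By the Bruhat decomposition, $\tau=p\tau_0$ with $p\in P_\sigma(\K)$ and $\tau_0\in\Sigma$. The projection of $\tau$ to $\sigma$ is fixed by $g$, so it equals $\sigma$. The same then holds for the projection of $\tau_0$. This means that every wall containing $\sigma$ contains $\tau_0$, that is, $\tau_0\in\Sigma_\Theta$.

So $M$ fixes $\tau_0$. Hence $\tau=u\tau_0$ for a unique $u$ in the product of those $U_\gamma$ with $\gamma$ positive on $\sigma$ and negative on $\tau_0$ (evaluated at interior points). This product is normalised by $g$, and $\tau=g\tau=(gug^{-1})\tau_0$. Thus $gug^{-1}=u$.

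The points in $\Sigma_\Theta$ are the $[\alpha]$ with $\alpha\in\Theta^\perp$, and $g$ fixes these vectors $e_\alpha$. So it fixes $ue_\alpha$.
\end{proof}

\section{Class I automorphisms}\label{sec:I}

We use two classical results of Tits.
\begin{enumerate}
\item[(T1)] A thick building of type $\sF_4$ is determined up to isomorphism by the polar space of one of its symps. The geometry $\sF_{4,1}(\K,\HH)$ is the one whose symps are the polar spaces of the $10$-dimensional form $\Norm_\HH\perp Y_6$ \cite[10.2]{Tits}.
\item[(T2)] Every full embedding of this polar space in a projective space is induced by a semilinear map defined on the space of the form \cite[8.6, 8.7]{Tits}.
\end{enumerate}

\begin{theorem}\label{classI}
\begin{enumerate}
\item[$(i)$] Every element $g$ of kind $(c)$ has Class~\textup{I}, with the same algebra $\HH$.
\item[$(ii)$] Every automorphism of Class~\textup{I} is conjugate to an element of $D(\K)$ of low rank.
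\item[$(iii)$] Every quaternion division algebra $\HH$ over $\K$ arises from an element of kind $(c)$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)$ Apply Section~\ref{sec:fixed} with $\Theta=\Phi_4$. By Section~\ref{sec:D}, $\Sigma_\Theta$ is a Coxeter complex of type $\sF_4$, whose Weyl group is induced by elements of $W$. The types $8,7,6,1$ of $\Omega$ become the types $1,2,3,4$ of $\sF_4$. Let $C$ be the centraliser of $g$ in $G(\K)$. We check that the complex $\Omega^g$ of fixed simplices is a thick building, with apartments $h\Sigma_\Theta$ for $h\in C$.

Take two fixed simplices. By Lemma~\ref{fixed}, an element of $C$ moves the first one into a maximal simplex $\sigma$ of $\Sigma_\Theta$. By the same lemma, an element of $C$ that fixes $\sigma$ then moves the second one into $\Sigma_\Theta$. So the two lie in a common apartment.

Next, let $h\Sigma_\Theta$ and $h'\Sigma_\Theta$ share a maximal simplex $\sigma$ and a simplex $\tau$. There is an isomorphism $h\Sigma\to h'\Sigma$ that fixes both pointwise. It maps $h\Sigma_\Theta$ onto $h'\Sigma_\Theta$, because each of these is the intersection of the walls containing $\sigma$. So $\Omega^g$ is a building.

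For each root $\gamma$ of $\sF_4$, the fixed group of $g$ in $U_\gamma(\K)$ is $\K$ or one of the $F_j$, and so is nontrivial. It supplies a third chamber on every panel of $\Sigma_\Theta$ in the wall of $\gamma$. So $\Omega^g$ is thick.

The fixed points are spanned by fixed vectors, so they form a subspace of $\Delta$. A line or plane stabilised by $g$ is a vertex of $\Omega^g$. It is therefore spanned by fixed points, and so is fixed pointwise. Thus the point-line geometry of $\Omega^g$ is fully embedded. The embedding is isometric, since any two fixed points are conjugate under $C$ to a pair $[\alpha],[\beta]$ with $\alpha,\beta\in\Psi_4$, and $\<\alpha,\beta\>$ gives their relation in both geometries. By \eqref{symp}, one symp of $\Omega^g$ is the polar space of $F_j\perp Y_6$, and this form is similar to $\Norm_\HH\perp Y_6$. By (T1) the fixed geometry is $\sF_{4,1}(\K,\HH)$.

$(ii)$ Let $\theta$ have Class~I, with fixed geometry $\Gamma$. An apartment of $\Gamma$ has $24$ points $z_\alpha$, indexed by a root system of type $\sD_4$, and $\<z_\alpha,z_\beta\>=\<\alpha,\beta\>$ in $\Delta$. Put $\lambda_\alpha=\lambda_{z_\alpha,z_{-\alpha}}$. By Lemma~\ref{weights}, $\lambda_\alpha$ fixes each pair $(z_\beta,z_{-\beta})$, so it commutes with $\lambda_\beta$. These cocharacters therefore generate a split torus, which we conjugate into $T$. Each $z_\alpha$ is then a $T$-stable line on which $T$ acts nontrivially, being the weight space of $\lambda_\alpha$ of weight $2$. So it is a root space. The $24$ roots obtained form a subsystem of type $\sD_4$, and we may assume that it is $\Psi_4$. Lemma~\ref{lines} now gives $\theta\in D(\K)$.

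Fix $j$, and choose orthogonal $\alpha,\beta\in\Psi_4$ whose symp $\xi$ in $\Delta$ spans the module \eqref{symp}. The symp $\xi'$ of $\Gamma$ through $[\alpha]$ and $[\beta]$ lies in $\xi$, since $\xi$ is convex and the embedding is isometric. By (T2), the inclusion is induced by a semilinear map $\pi$ from the space of $q=\Norm_\HH\perp Y_6$ to $V_j\perp Y_6$.

We claim that $\pi$ is injective. A nonzero vector $w$ in its kernel must be nonsingular. Choose a hyperbolic pair $e,e'$ in $w^\perp$. Then $w+e-q(w)e'$ is singular. Its image gives a third point of the quadric $\xi$ on the projective line through $\pi(e)$ and $\pi(e')$. These two points are then collinear in $\Delta$ but symplectic in $\Gamma$, a contradiction.

So $\xi'$ spans a $10$-space. Since $\theta$ fixes every point of the connected geometry $\xi'$, it acts on this space as a scalar. The scalar is $1$, because $\theta e_\alpha=e_\alpha$. Hence $\dim F_j+6\ge10$, and $\theta$ has low rank.

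$(iii)$ Write $\HH=\LL\oplus\LL\ell$ as the Cayley--Dickson double of a quadratic field extension $\LL$ of $\K$, separable or not, with $\ell^2=a\in\K^\times$. Embed $\LL$ in $\mathbb{M}=\mathsf{M}_2(\K)$. The double $\OO=\mathbb{M}\oplus\mathbb{M}\ell$, with the same $a$, is a split octonion algebra containing $\HH$. For $b\in\LL\setminus\K$, the map
\[
x+y\ell\mapsto bxb^{-1}+(byb^{-1})\ell
\]
is an automorphism of $\OO$, and hence an element of $D(\K)$. The centraliser of $b$ in $\mathbb{M}$ is $\LL$, so the fixed algebra is exactly $\HH$.
\end{proof}

\section{Class II automorphisms}\label{sec:II}

\begin{theorem}\label{classII}
The automorphisms of Class~\textup{II} are the conjugates of the elements of $S(\K)=\SL_2(\K)$ with irreducible characteristic polynomial. They exist if and only if $\K$ has a separable quadratic extension.
\end{theorem}

\begin{proof}
Put $E=E([\varphi],[-\varphi])$. The group $S$ commutes with $G_{\varphi^\perp}$ and fixes $e_\alpha$ for $\alpha\perp\varphi$. So it fixes $E$ pointwise, by Lemma~\ref{weights}.

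Let $g\in S(\K)$ have irreducible characteristic polynomial, and apply Section~\ref{sec:fixed} with $\Theta=\{\pm\varphi\}$. Each $U_\gamma$ is either a root subgroup of $G_{\varphi^\perp}$ or a natural $S$-module, and $g$ has no nonzero fixed vector in the latter. So the centraliser of $g$ in $U_\sigma(\K)$ lies in $G_{\varphi^\perp}(\K)$. By Lemmas~\ref{fixed} and~\ref{weights}, the set of fixed points of $g$ is exactly $E$. No pole of $E$ belongs to $E$, so $g$ has Class~II.

Conversely, let $\theta$ have Class~II. After conjugating, its set of fixed points is $E$. Lemma~\ref{lines}, with $\Psi=\varphi^\perp$, gives $\theta\in S(\K)$. The $S(\K)$-orbit of $[\varphi]$ is a copy of the projective line over $\K$, and it consists of poles of $E$. So $\theta$ has no eigenvector in $\K^2$.

An irreducible polynomial $X^2-tX+1$ is separable, since a repeated root would be $\pm1$. Conversely, let $\LL/\K$ be a separable quadratic extension, and choose $x\in\LL\setminus\K$ of nonzero trace. Then $x/\bar x$ has norm $1$ and is not $\pm1$, so it is not in $\K$. Its minimal polynomial has the form $X^2-tX+1$, and the companion matrix lies in $\SL_2(\K)$.
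\end{proof}

\begin{rem}\label{rem:sep}
Quadratic extensions in \cite{V} are allowed to be inseparable. The separable closure of $\mathbb{F}_2(t)$ has such an extension, but by Theorem~\ref{classII} its building has no automorphism of Class~II. So the last clause of \cite[Theorem~1]{V} has to be read with ``separable'' inserted. This agrees with \cite[Theorem~5.1]{V}, where the irreducible polynomial $aX^2+aX-1$ is always separable.
\end{rem}

\section{Proof of Theorem~\ref{main1}}\label{sec:one}

Let $\theta$ fix no chamber. Clearly $(2)$ implies $(1)$. If $(3)$ holds, then $\theta$ is conjugate to an element of low rank, by Theorem~\ref{classI}$(ii)$ or Theorem~\ref{classII}. So Theorem~\ref{main3} gives $(1)$.

Assume $(1)$. By Theorem~\ref{main3} we may take $\theta\in D(\K)$ of low rank. The elements of $R(\K)$ fix a chamber, and so do the elements of $S(\K)$ with an eigenvalue in $\K$. By Proposition~\ref{kinds}, either $\theta$ is of kind $(c)$, or it is conjugate to an element of $S(\K)$ with irreducible characteristic polynomial. In both cases \eqref{E84} gives $(2)$. In the first case $\theta$ has Class~I by Theorem~\ref{classI}$(i)$, and in the second it has Class~II by Theorem~\ref{classII}. So $(3)$ holds as well.

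An automorphism of Class~I requires a quaternion division algebra by definition, and every such algebra yields one by Theorem~\ref{classI}$(i)$ and $(iii)$. The existence statement for Class~II is part of Theorem~\ref{classII}. \qed

\begin{thebibliography}{99}

\bibitem{AB09} P.~Abramenko and K.~S.~Brown, Automorphisms of non-spherical buildings have unbounded displacement, \emph{Innov. Incidence Geom.} \textbf{10} (2009), 1--13.

\bibitem{Bha} M.~Bhargava, Higher composition laws I, \emph{Ann. of Math.} \textbf{159} (2004), 217--250.

\bibitem{CCC} N.~Cantarini, G.~Carnovale and M.~Costantini, Spherical orbits and representations of $\mathcal{U}_\varepsilon(\mathfrak g)$, \emph{Transform. Groups} \textbf{10} (2005), 29--62.

\bibitem{Car} G.~Carnovale, Spherical conjugacy classes and involutions in the Weyl group, arXiv:math/0612408.

\bibitem{CLT} K.~Y.~Chan, J.-H.~Lu and S.~K.~M.~To, On intersections of conjugacy classes and Bruhat cells, arXiv:0906.2254.

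\bibitem{Cos} M.~Costantini, On the coordinate ring of spherical conjugacy classes, arXiv:0805.0649.

\bibitem{Jan} J.~C.~Jantzen, \emph{Representations of Algebraic Groups}, second edition, American Mathematical Society, 2003.

\bibitem{KS} N.~Knarr and M.~J.~Stroppel, Subalgebras of octonion algebras, arXiv:2303.00335.

\bibitem{III} L.~Lambrecht and H.~Van Maldeghem, Automorphisms and opposition in spherical buildings of exceptional type, III. Metasymplectic spaces, \emph{Selecta Math.} \textbf{32} (2026), Paper No.~8.

\bibitem{MPW} B.~M\"uhlherr, H.~P.~Petersson and R.~M.~Weiss, \emph{Descent in Buildings}, Annals of Mathematics Studies \textbf{190}, Princeton University Press, 2015.

\bibitem{IV} Y.~Neyt, J.~Parkinson, H.~Van Maldeghem and M.~Victoor, Automorphisms and opposition in spherical buildings of exceptional type, IV: The $\sE_7$ case, arXiv:2402.04323.

\bibitem{PVM19} J.~Parkinson and H.~Van Maldeghem, Opposition diagrams for automorphisms of large spherical buildings, \emph{J. Combin. Theory Ser. A} \textbf{162} (2019), 118--166; arXiv:1712.06094.

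\bibitem{I} J.~Parkinson and H.~Van Maldeghem, Automorphisms and opposition in spherical buildings of exceptional type, I, arXiv:2002.07977.

\bibitem{V} J.~Parkinson and H.~Van Maldeghem, Automorphisms and opposition in spherical buildings of exceptional type, V: The $\sE_8$ case, arXiv:2504.14184.

\bibitem{SV} T.~A.~Springer and F.~D.~Veldkamp, \emph{Octonions, Jordan Algebras and Exceptional Groups}, Springer, 2000.

\bibitem{St} R.~Steinberg, Representations of algebraic groups, \emph{Nagoya Math. J.} \textbf{22} (1963), 33--56.

\bibitem{Tits} J.~Tits, \emph{Buildings of Spherical Type and Finite BN-Pairs}, Lecture Notes in Mathematics \textbf{386}, Springer, 1974.

\bibitem{Wall} G.~E.~Wall, The structure of a unitary factor group, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{1} (1959).

\end{thebibliography}

\end{document}
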